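\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bm}{\mathbf m}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\br}{\boldsymbol r}
\newcommand{\ba}{\mathbf a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Div}{\operatorname{div}}
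\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}

\title{\bfseries\Large Non-uniqueness and the sharp velocity threshold\\
for convective Cahn--Hilliard systems\\ with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional bulk-surface convective Cahn--Hilliard system with constant mobilities and singular potentials. This includes the classical Neumann problem with the Flory--Huggins potential. Weak solutions exist for every divergence-free velocity field in $L^2(0,T;L^2)$, and we show that they need not be unique. We construct a strictly separated initial datum and a velocity field, smooth for positive times, which admit a continuum of weak solutions, all satisfying the energy identity. It follows that, for $p,q\ge2$, uniqueness holds for all velocity fields in $L^p(0,T;L^q)$ if and only if $4/p+3/q\le3$. In particular, the known uniqueness class $L^2(0,T;L^3)$ is optimal. Finally, we extend the non-uniqueness result to the forced Cahn--Hilliard--Darcy system with small permeability.
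\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the \emph{bulk-surface convective Cahn--Hilliard system}
\begin{subequations}\label{CH}
\begin{align}
&\partial_t\phi+\Div(\phi\bv)=\Delta\mu, &&\mu=-\Delta\phi+F'(\phi) &&\text{in }\Om\times(0,T),\label{CH:1}\\
&\partial_t\psi=\Delta_\Ga\theta-\beta\partial_{\mathbf n}\mu, &&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\partial_{\mathbf n}\phi &&\text{on }\Ga\times(0,T),\\
&K\partial_{\mathbf n}\phi=\alpha\psi-\phi, &&L\partial_{\mathbf n}\mu=\beta\theta-\mu &&\text{on }\Ga\times(0,T),\label{CH:3}\\
&\phi|_{t=0}=\phi_0\ \text{ in }\Om, &&\psi|_{t=0}=\psi_0\ \text{ on }\Ga.
\end{align}
\end{subequations}
Here $\Om\subset\R^3$ is a bounded domain with boundary $\Ga$. The unknowns are the phase-fields $\phi,\psi$ and the chemical potentials $\mu,\theta$, and $\bv$ is a given divergence-free velocity field. We take no surface velocity. The parameters $K,L\in[0,\infty]$ select the coupling, with the value $\infty$ standing for a homogeneous Neumann condition in \eqref{CH:3}. For $K=L=\infty$, the bulk equations form the classical convective Cahn--Hilliard equation. The main example for $F$ and $G$ is the \emph{Flory--Huggins potential}
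\[
W_{\log}(s)=\tfrac\Theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\tfrac{\Theta_c}2s^2,\qquad 0<\Theta<\Theta_c .
\]

A singular potential confines $\phi$ to $[-1,1]$. The work $\int_\Om\phi\,\bv\cdot\nabla\mu$ done by the flow is therefore controlled by the dissipation as soon as $\bv\in L^2(0,T;\mathbf L^2)$, which makes this the natural class of velocity fields. It is also exactly the regularity that the energy provides when $\bv$ is determined by \emph{Darcy's law}
\begin{equation}\label{Darcy}
\bv=-\kappa(\nabla\pi-\mu\nabla\phi)+\bg,\qquad \Div\bv=0,\qquad \bv\cdot\mathbf n=0\ \text{ on }\Ga,
\end{equation}
with pressure $\pi$, permeability $\kappa>0$ and a force term $\bg$.

\paragraph{State of the art and related literature.}
Knopf and Stange analyzed \eqref{CH} for regular potentials in \cite{KS24} and for singular potentials in \cite{KS}. In \cite{KS}, they prove existence and uniqueness of weak solutions for $\bv\in L^2(0,T;\mathbf L^3)$. For better velocity fields, they also obtain strong solutions and separation properties. The assumptions on the velocity were weakened in \cite{GKS}, and the long-time behavior is treated in \cite{KPSY}. For the Neumann problem with velocity fields of Navier--Stokes type, see \cite{Abels,AGG}. The Cahn--Hilliard--Darcy system with singular potential was studied in \cite{GGW,Gio}. It has global weak solutions, whose uniqueness in three dimensions is unknown. To our knowledge, it has been open whether the uniqueness theorems for \eqref{CH} need any integrability of $\bv$ beyond the natural class.

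\paragraph{Goals and novelties of this paper.}
\begin{enumerate}[label=\textbf{(\Roman*)},leftmargin=*]
\item \emph{Non-uniqueness and the sharp threshold.} We show that weak solutions in the natural class are not unique (Theorem~\ref{THM:NU}). The velocity field satisfies $\|\bv(t)\|_{\mathbf L^3}\le Ct^{-1/2}$, so it misses the class of \cite{KS} only by a logarithm. Together with a standard interpolation argument (Theorem~\ref{THM:U}), this determines all spaces $L^p(0,T;\mathbf L^q)$, $p,q\ge2$, in which \eqref{CH} has unique solutions.

\item \emph{The Cahn--Hilliard--Darcy system.} The construction is stable enough to survive the coupling \eqref{Darcy} for small $\kappa$. This gives a continuum of weak solutions with the same force and the same initial datum (Theorem~\ref{THM:D}).

\item \emph{An amplification mechanism.} The difference of two solutions can be estimated in two ways. In $L^2$, the convection cancels, but the singular term has no sign. In $H^{-1}$, the singular term is monotone, but the convection has no sign. We exploit this conflict. Fast stirring can arrange the mixture into a fine laminate, which then evolves by a one-dimensional obstacle problem. We find a finite sequence of laminates that increases both the amplitude of a perturbation and the volume it occupies. Repeating this sequence on geometrically growing scales turns a perturbation at a single point into a macroscopic one.
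\end{enumerate}

The idea of obtaining non-uniqueness from growth along a self-similar cascade is due to Jia and \v Sver\'ak \cite{JS}. It was carried out for forced fluid equations in \cite{Vishik,ABC}; see also the transport example in \cite{Depauw}. In contrast to \cite{JS,Vishik,ABC}, we do not use an unstable eigenvalue. We borrow the approximation of doubly stochastic operators by incompressible flows from \cite{Shn,BG}, and a spreading droplet known from thin-film theory \cite{BHQ}. We do not settle whether strict separation holds in three dimensions for smooth velocity fields, a question raised in \cite{KS} and listed as open in \cite{GP}; but see Remark~\ref{REM:SEP}.

\paragraph{Structure of this paper.}
Section~\ref{S:PRE} fixes the setting, and Section~\ref{S:MAIN} states the results. The positive results are proved in Section~\ref{S:U}. In Section~\ref{S:CELL}, we construct the one-dimensional amplifier, and in Section~\ref{S:REAL}, we realize it by convection. The non-uniqueness theorems are proved in Section~\ref{S:NU}.

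\section{Notation, assumptions and preliminaries}\label{S:PRE}

\subsection{Notation}
\begin{enumerate}[label=\textbf{(N\arabic*)},leftmargin=*]
\item We write $\cL^2=L^2(\Om)\times L^2(\Ga)$, $\cH^k=H^k(\Om)\times H^k(\Ga)$, $\bu=(\phi,\psi)$ and $\bm=(\mu,\theta)$. A bulk function $\zeta$ is identified with the pair $(\zeta,0)$. In integrals over subsets of $\Om$, a pair stands for its bulk component.
\item $\mathbf L^2_{\Div}$ is the closure in $\mathbf L^2(\Om)$ of the divergence-free fields in $C_c^\infty(\Om;\R^3)$, and $\mathbb P$ is the orthogonal projection onto it.
\item $\mean fA$ is the mean of $f$ over $A$. We set $\Q_r=(-r,r)^3$ and $\mathbb T_Y=\R/Y\mathbb Z$. All cubes are parallel to the axes.
\end{enumerate}

\subsection{Assumptions}
The following assumptions hold throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item $\Om\subset\R^3$ is a smooth bounded domain containing the origin, and $T>0$.
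\item $K,L\in[0,\infty]$, $|\alpha|\le1$, $\beta\in\R$ and $\alpha\beta|\Om|+|\Ga|\neq0$.
\item $F=F_1+F_2$ and $G=G_1+G_2$ satisfy (S1)--(S4) of \cite{KS}. Thus $F_1,G_1\in C([-1,1])\cap C^2(-1,1)$ are strongly convex, their derivatives tend to $\pm\infty$ at $\pm1$, we have $|F_1'(\alpha s)|\le C(1+|G_1'(s)|)$, and $F_2',G_2'$ are Lipschitz continuous with a constant $c_F$. In addition, $F'(0)=G'(0)=0$.
\end{enumerate}
The choice $F=G=W_{\log}$ is admissible.

\subsection{Preliminaries}
\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=*]
\item Let $\cH^1_{K,\alpha}=\cH^1$ if $K>0$, and $\cH^1_{0,\alpha}=\{\bu\in\cH^1:\phi=\alpha\psi\text{ on }\Ga\}$. We denote by $(\cdot,\cdot)_{K,\alpha}$ the bilinear form belonging to
\[
\|\bu\|_{K,\alpha}^2=\int_\Om|\nabla\phi|^2+\int_\Ga|\nabla_\Ga\psi|^2+\frac1K\int_\Ga|\alpha\psi-\phi|^2,
\]
where the last term is omitted for $K\in\{0,\infty\}$. The same notation is used for $(L,\beta)$. The \emph{mass} of $\bu$ is $\beta\int_\Om\phi+\int_\Ga\psi$ if $L<\infty$, and the pair $(\int_\Om\phi,\int_\Ga\psi)$ if $L=\infty$.

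\item If $z\in(\cH^1_{L,\beta})'$ has mass zero, there is a unique $\cN z\in\cH^1_{L,\beta}$ of mass zero with $(\cN z,\xi)_{L,\beta}=\langle z,\xi\rangle$ for all $\xi\in\cH^1_{L,\beta}$. The Hilbert norm $\|z\|_*=\|\cN z\|_{L,\beta}$ is equivalent to the dual norm, $-\Delta\cN z=z$ in $\Om$, and $\|\cN z\|_{\cH^3}\le C\|z\|_{\cH^1}$; see \cite[Section~2.3]{KS} and \cite[Theorem~3.3]{KL}. By Ehrling's lemma, every $z\in\cH^1$ of mass zero satisfies
\begin{equation}\label{Ehr}
c_F\|z\|_{\cL^2}^2\le\tfrac14\|z\|_{K,\alpha}^2+C\|z\|_*^2 .
\end{equation}

\item A \emph{state} is a pair $\bu\in\cH^1_{K,\alpha}$ with $|\phi|,|\psi|\le1$. Its energy is
\[
E(\bu)=\tfrac12\|\bu\|_{K,\alpha}^2+\int_\Om F(\phi)+\int_\Ga G(\psi).
\]
A state is \emph{admissible} if it satisfies the mean value condition of \cite[Definition~3.1]{KS}. For $L=\infty$, this means $|\mean\phi\Om|,|\mean\psi\Ga|<1$. For $L<\infty$, it means that the mass, divided by $\beta^2|\Om|+|\Ga|$, is a number $m$ with $|m|,|\beta m|<1$. States of mass zero are admissible.

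\item\label{P:CELL} We use the periodic obstacle problem
\begin{equation}\label{CP}
U_t=W_{yy},\qquad W=-U_{yy}+\lambda,\qquad \lambda\in\partial I_{[-1,1]}(U)\qquad\text{on }\mathbb T_Y\times(0,T_c),
\end{equation}
where $I_{[-1,1]}$ is the convex indicator function. Let $U_0\in H^1(\mathbb T_Y)$ have values in $[-1,1]$ and mean in $(-1,1)$. Then \eqref{CP} has a solution with $U(0)=U_0$,
\[
U\in L^\infty(H^1)\cap L^2(H^2)\cap H^1(H^{-1}),\qquad W\in L^2(H^1),\qquad\lambda\in L^2(L^2).
\]
The function $U$ is unique. These norms are bounded in terms of $Y$, $T_c$, $\|U_0\|_{H^1}$ and the distance of the mean from $\pm1$. By compactness and uniqueness, $U(T_c)\in L^2$ depends continuously on $U_0\in H^1$. See \cite{BE,KNP}; all our data are even, so the periodic problem is a Neumann problem on half a period.
\end{enumerate}

\section{Main results}\label{S:MAIN}

\subsection{Weak solutions and uniqueness}

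\begin{definition}\label{DEF}
Let $\bu_0$ be an admissible state and $\bv\in L^2(0,T;\mathbf L^2_{\Div})$. We call $(\bu,\bm)$ a weak solution of \eqref{CH} if
\begin{gather*}
\bu\in C([0,T];\cL^2)\cap H^1(0,T;(\cH^1_{L,\beta})')\cap L^\infty(0,T;\cH^1_{K,\alpha}),\qquad \bm\in L^2(0,T;\cH^1_{L,\beta}),\\
|\phi|,|\psi|<1\ \text{a.e.},\qquad (F'(\phi),G'(\psi))\in L^2(0,T;\cL^2),\qquad \bu(0)=\bu_0,
\end{gather*}
and if, for almost all times,
\begin{alignat}{2}
\langle\partial_t\bu,\xi\rangle+(\bm,\xi)_{L,\beta}&=\int_\Om\phi\,\bv\cdot\nabla\xi&&\quad\text{for all }\xi\in\cH^1_{L,\beta},\label{W1}\\
(\bm,\xi)_{\cL^2}&=(\bu,\xi)_{K,\alpha}+\big((F'(\phi),G'(\psi)),\xi\big)_{\cL^2}&&\quad\text{for all }\xi\in\cH^1_{K,\alpha}.\label{W2}
\end{alignat}
\end{definition}

Weak solutions conserve mass. By Lemma~\ref{L:EN} below, they also satisfy the energy identity
\begin{equation}\label{EI}
E(\bu(t))+\int_s^t\|\bm\|_{L,\beta}^2=E(\bu(s))+\int_s^t\!\!\int_\Om\phi\,\bv\cdot\nabla\mu\qquad(0\le s\le t\le T).
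\end{equation}
Hence this is the notion of solution used in \cite{KS}, with $\mathbf L^3$ replaced by $\mathbf L^2$.

\begin{theorem}[Existence and uniqueness]\label{THM:U}
For every admissible $\bu_0$ and every $\bv\in L^2(0,T;\mathbf L^2_{\Div})$, there is a weak solution. It is unique if $\bv\in L^p(0,T;\mathbf L^q(\Om))$ for some $p,q\in[2,\infty]$ with $4/p+3/q\le3$.
\end{theorem}

\subsection{Non-uniqueness}

\begin{theorem}[Non-uniqueness]\label{THM:NU}
There exist
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item a function $\phi_0\in H^1_0(\Om)$ with mean zero and $\|\phi_0\|_{L^\infty}<1$, which is smooth away from the origin, and
\item a divergence-free field $\bv\in C^\infty(\Om\times(0,T];\R^3)$, supported in a compact subset of $\Om$, with $|\bv(x,t)|\le Ct^{-3/4}$ and $\bv(x,t)=0$ for $|x|\ge Ct^{1/4}$,
\end{enumerate}
such that \eqref{CH} has a continuum of distinct weak solutions with initial datum $(\phi_0,0)$. The norms $\|\phi_0\|_{H^1}$ and $\|\bv\|_{L^2(0,T;\mathbf L^2)}$ can be made arbitrarily small.
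\end{theorem}

By (b), the field $\bv$ belongs to $L^p(0,T;\mathbf L^q)$ whenever $4/p+3/q>3$. So the condition in Theorem~\ref{THM:U} is necessary as well as sufficient. In particular, the class $L^2(0,T;\mathbf L^3)$ of \cite[Theorem~3.6]{KS} cannot be replaced by $L^2(0,T;\mathbf L^q)$ for any $q<3$.

\begin{remark}\label{REM:SEP}
The singularity of $F$ is responsible for Theorem~\ref{THM:NU}. Let $K=L=\infty$, and suppose that two solutions satisfy $|\phi_i|\le1-\delta$ on $\Om\times(0,t)$ for some $t,\delta>0$. Test the equation for $e=\phi_1-\phi_2$ with $e$. The convective term vanishes, and
\[
\tfrac12\ddt\|e\|_{L^2}^2+\|\Delta e\|_{L^2}^2\le C_\delta\|e\|_{L^2}\|\Delta e\|_{L^2}.
\]
So the solutions agree up to time $t$, and afterwards by Theorem~\ref{THM:U}. Thus all but at most one of our solutions fail to be uniformly separated from $\pm1$ on every interval $(0,t)$, although $\phi_0$ is strictly separated.
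\end{remark}

\subsection{The Cahn--Hilliard--Darcy system}

Since $\mathbb P(\mu\nabla\phi)=-\mathbb P(\phi\nabla\mu)$, a weak solution of \eqref{CH}--\eqref{Darcy} with $\bg\in L^2(0,T;\mathbf L^2_{\Div})$ is a weak solution of \eqref{CH} whose velocity field is
\begin{equation}\label{D2}
\bv=\bg-\kappa\,\mathbb P(\phi\nabla\mu).
\end{equation}

\begin{theorem}\label{THM:D}
Let $\phi_0$ and $\bg$ be the initial datum and the velocity field of Theorem~\ref{THM:NU}. There is $\kappa_0>0$ such that, for every $\kappa\in(0,\kappa_0]$, the system \eqref{CH}--\eqref{Darcy} has a continuum of distinct weak solutions with initial datum $(\phi_0,0)$.
\end{theorem}

\section{Existence and uniqueness}\label{S:U}

We take two facts from \cite{KS}. If $\bv\in L^2(0,T;\mathbf L^3)$, then a weak solution exists for every admissible datum \cite[Theorem~3.4]{KS}. Moreover, for almost all times it satisfies
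\begin{equation}\label{ELL}
\|\bm\|_{\cH^1}+\|(F'(\phi),G'(\psi))\|_{\cL^2}\le C\big(1+\|\bm\|_{L,\beta}\big),
\end{equation}
where $C$ depends on the solution only through its mass and a bound on its energy. This follows from \eqref{W2} alone; see \cite[Section~6.2, Step~3]{KS}.

If $\bu$ and $\bm$ are related by \eqref{W2}, then convexity of $F_1$ and $G_1$ gives, for every state $\bu+z$ of the same mass,
\begin{equation}\label{SC}
E(\bu+z)\ge E(\bu)+(\bm,z)_{\cL^2}+\tfrac12\|z\|_{K,\alpha}^2-\tfrac{c_F}2\|z\|_{\cL^2}^2,\qquad |(\bm,z)_{\cL^2}|\le\|\bm\|_{L,\beta}\|z\|_* .
\end{equation}

\begin{lemma}\label{L:EN}
Every weak solution satisfies \eqref{EI}.
\end{lemma}
\begin{proof}
By \eqref{Ehr}, the functional $E+C\|\cdot-\bu_0\|_*^2$ is convex and lower semicontinuous with respect to $\|\cdot\|_*$ on the states of the given mass. By \eqref{SC}, $\bm(t)$ represents a subgradient of $E$ at $\bu(t)$, whose norm is square integrable in time. The chain rule \cite[Lemme~3.3]{Brezis} shows that $E(\bu)$ is absolutely continuous with derivative $\langle\partial_t\bu,\bm\rangle$. Now use \eqref{W1}.
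\end{proof}

\begin{lemma}\label{L:COMP}
Let $0\le t_n\to0$. Let $(\bu_n,\bm_n)$ be weak solutions on $[t_n,T]$ with velocity fields $\bv_n\in L^2(t_n,T;\mathbf L^3)$ and initial data $\bu_{0,n}$ of the same mass. On $[0,t_n)$, extend $\bu_n$ by $\bu_{0,n}$, and extend $\bm_n,\bv_n$ by zero. Suppose that $\bu_{0,n}\to\bu_0$ in $\cH^1$ and $\bv_n\rightharpoonup\bv$ in $L^2(0,T;\mathbf L^2)$. Then there is a weak solution $(\bu,\bm)$ with data $\bu_0,\bv$ such that, along a subsequence,
\[
\bu_n\to\bu\ \text{ in }C([0,T];\cL^2),\qquad \phi_n\nabla\mu_n\rightharpoonup\phi\nabla\mu\ \text{ in }L^2(0,T;\mathbf L^2).
\]
\end{lemma}
\begin{proof}
Since $|\phi_n|\le1$, the relations \eqref{EI}, \eqref{W1} and \eqref{ELL} bound all norms in Definition~\ref{DEF}. The Aubin--Lions--Simon lemma gives convergence of $\bu_n$ in $C([0,T];\cL^2)$ and almost everywhere. Hence $|\phi|,|\psi|<1$ almost everywhere, and $F'(\phi_n)$, $G'(\psi_n)$ converge weakly to $F'(\phi)$, $G'(\psi)$. As $\phi_n$ converges boundedly almost everywhere, we may pass to the weak limit in $\phi_n\bv_n$ and $\phi_n\nabla\mu_n$.
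\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:U}]
Existence follows from Lemma~\ref{L:COMP} by approximating $\bv$. For uniqueness, we may assume $q\le3$. Let $e$ be the difference of two solutions. Testing \eqref{W1} with $\cN e$ and \eqref{W2} with $e$, and using \eqref{Ehr}, we get
\[
\tfrac12\ddt\|e\|_*^2+c\|e\|_{\cH^1}^2\le C\|e\|_*^2+\int_\Om e\,\bv\cdot\nabla\cN e .
\]
Put $1/r=5/6-1/q$ and $\vartheta=\frac32(\frac1q-\frac13)\in[0,\frac14]$. By the Gagliardo--Nirenberg inequality and (P2), the last term is at most
\[
\|\bv\|_{\mathbf L^q}\|e\|_{L^6}\|\nabla\cN e\|_{\mathbf L^r}\le C\|\bv\|_{\mathbf L^q}\|e\|_{\cH^1}^{1+\vartheta}\|e\|_*^{1-\vartheta}\le c\|e\|_{\cH^1}^2+C\|\bv\|_{\mathbf L^q}^{2/(1-\vartheta)}\|e\|_*^2 .
\]
The condition $4/p+3/q\le3$ means $p\ge2/(1-\vartheta)$, so Gronwall's lemma gives $e=0$. Then \eqref{W2} determines $\bm$.
\end{proof}

\section{A one-dimensional amplifier}\label{S:CELL}

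We first study an idealized process. A \emph{signal} material with value $a_0$ is mixed with two \emph{reference} materials with values $a_\pm$ to form a periodic profile. The profile evolves by \eqref{CP}, and a part of the result is kept as the new signal. The reference values will be close to $\pm a_*$, for a fixed $a_*\in[\frac34,1)$.

\begin{definition}
A \emph{cell operation} consists of a period $Y$, a time $T_c>0$, a measurable set $I\subset\mathbb T_Y$ of positive measure, and even Lipschitz weights $w_0,w_+,w_-\ge0$ on $\mathbb T_Y$ with sum $1$ and positive means $\bar w_0,\bar w_+,\bar w_-$. For
\[
\ba=(a_0,a_+,a_-)\in\mathsf A:=[-1,1]\times\big[-\tfrac{1+a_*}2,\tfrac{1+a_*}2\big]^2,
\]
let $U(\cdot\,;\ba)$ be the solution of \eqref{CP} with $U_0=\sum_iw_ia_i$. The \emph{output} and the \emph{yield} of the operation are
\[
\mathsf o(\ba)=\mean{U(T_c;\ba)}I,\qquad \mathsf y=\frac{|I|}{Y\bar w_0}.
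\]
\end{definition}

The yield is the ratio between the new and the old signal volume. The mean of $U_0$ stays away from $\pm1$ for $\ba\in\mathsf A$. Hence the bounds in \ref{P:CELL} are uniform on $\mathsf A$, and $\mathsf o$ is continuous.

We will specify the weights through two functions $w$ and $f$ with $0\le w\le1$ and $|f|\le a_*(1-w)$, by setting $w_0=w$ and $w_\pm=\frac12(1-w\pm f/a_*)$. For $\ba=(a,a_*,-a_*)$, this gives $U_0=wa+f$.

\begin{proposition}\label{P:AMP}
There is $a_*\in[\frac34,1)$ with the following property. For every $\Lambda>1$, there are $\delta\in(0,\frac12)$ and cell operations with outputs $\mathsf o_1,\dots,\mathsf o_J$ and yields $\mathsf y_1,\dots,\mathsf y_J$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item successive application of the maps $a\mapsto\mathsf o_j(a,a_*,-a_*)$ sends $\pm\delta$ to $\pm2\delta$;
\item $\mathsf y_1\cdots\mathsf y_J\ge\Lambda^3$;
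\item the last operation has constant weights and $I=\mathbb T_Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Gaining mass.} Let $Y=2\pi$, $w=\frac14(1-\cos y)^2$ and $f=0$. For $|a|<1$, the obstacle is not reached and
\[
U=a\,w(y,t),\qquad w(y,t)=\tfrac18\big(3-4e^{-t}\cos y+e^{-16t}\cos2y\big).
\]
Since $\partial_tw(0,0)<0$, we can fix $T_c$ with $w(0,T_c)<0$. Let $I=\{w(\cdot,T_c)>0\}$. By conservation of mass,
\[
\gamma:=\frac{\int_Iw(\cdot,T_c)}{\int_{\mathbb T_Y}w(\cdot,0)}>1,\qquad \varsigma:=\mean{w(\cdot,T_c)}I\in(0,1).
\]
This operation maps $a$ to $\varsigma a$ and has yield $\gamma/\varsigma$. We fix an integer $N$ with $\gamma\varsigma^{5/(4N)}>1$.

\textbf{Step 2: Moving the signal close to a pure phase.} Consider $e^{s\partial_y^4}(1-\cos y)^{2N}$, which is an entire function of $(y,s)$. Give $y$ the weight $1$ and $s$ the weight $4$. The terms of lowest weight in the Taylor series are
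\[
2^{-2N}\sum_{j=0}^N\frac{(4N)!}{j!\,(4N-4j)!}\,s^jy^{4N-4j},
\]
and this sum is at least $c(y^4+s)^N$ for $s\ge0$. So there is $T_c>0$ such that the function is positive for all $y$ and $0<s\le T_c$. Choose $c_1\in(0,1]$ such that
\[
u^\flat(y,t):=c_1e^{(T_c-t)\partial_y^4}(1-\cos y)^{2N}\le1\qquad\text{for }0\le t\le T_c .
\]
We define $\eta_0=\frac14\min u^\flat(\cdot,0)$ and $a_*=1-\eta_0$.

For small $h>0$, let $Y=2\pi$, $w=\eta_0$, $f=1-h-u^\flat(\cdot,0)$ and $I=\{|y|<h^{1/(4N)}\}$. Then $-h\le f\le1-4\eta_0$, so $|f|<a_*^2=a_*(1-w)$. If $\eta_0|a|\le h/2$, the solution is $U=1-h-u^\flat+\eta_0a$. We have $0\le u^\flat(\cdot,T_c)\le h$ on $I$. The operation therefore maps $a=\pm h/(2\eta_0)$ to values $1-b_\pm$ with
\begin{equation}\label{bpm}
0<b_\pm\le3h,\qquad b_--b_+=h .
\end{equation}
Its yield is $h^{1/(4N)}/(\pi\eta_0)$.

\textbf{Step 3: A spreading droplet.} Let $Z_c$ solve
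\[
Z'''=\tfrac14yZ,\qquad Z(0)=1,\quad Z'(0)=0,\quad Z''(0)=-c,
\]
and let $\mathcal O$ be the set of $c\ge0$ with $Z_c>0$ on $[0,\infty)$. It contains $0$ and no large $c$. If $c\in\mathcal O$, then $Z_c''$ increases. It must become positive, since otherwise $Z_c$ would be concave and reach zero. Thus $Z_c,Z_c',Z_c''$ are all positive at some point, and they remain so afterwards. This shows that $\mathcal O$ is relatively open.

For $c=\sup\mathcal O$, the function $Z=Z_c$ is therefore non-negative and has a first zero $R$, at which $Z'(R)=0$. On $[0,R]$, $Z'$ is strictly convex and vanishes at both ends. Hence $0\le Z\le1$ there, and $Z''(R)>0$. We redefine $Z$ to be even and zero for $|y|>R$, and put
\[
m_*=\int_\R Z,\qquad u_*(y,t)=(1+t)^{-1/4}Z\big(y(1+t)^{-1/4}\big).
\]
Let $Y>4R$ and $A\in[1,2]$. As $Z'''(R)=0$, the periodic extension of $U^*=1-Au_*$ solves \eqref{CP} for $0\le t\le1$. Its multiplier $\lambda^*$ is zero in the droplet and equals $A(1+t)^{-3/4}Z''(R)$ outside it. In particular, $\lambda^*\ge c>0$ outside $I:=(-2R,2R)$.

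\textbf{Step 4: Concentrating the signal.} Assume that $Y>4R$, so that $Y>2m_*$, and that $hY^2$ is small. Let $w=1-Z$ and $f=0$. For the input $a=1-b$ with $b\in\{b_+,b_-\}$, we have $1-U_0=Z+b(1-Z)$.

Choose $A=1+b(Y-m_*)/m_*$. Then $U$ and $U^*$ have the same mass, and $\|U_0-U_0^*\|_{L^1}\le2bY$. Hence $\|U_0-U^*_0\|_{H^{-1}}^2\le Ch^2Y^3$, where the norm is the $L^2$ norm of the primitive with mean zero. Since $\lambda(U-U^*)\ge0$ and $\lambda^*(U^*-U)=\lambda^*(1-U)$, we obtain
\[
\tfrac12\ddt\|U-U^*\|_{H^{-1}}^2+\int_{\mathbb T_Y}\lambda^*(1-U)\le0 .
\]
So there is a time $T_c\in(0,1)$, the same for $b_+$ and $b_-$, with
\[
0\le\int_{\mathbb T_Y\setminus I}(1-U(T_c))\le Ch^2Y^3 .
\]
The integral of $1-U$ over the whole period is $m_*+b(Y-m_*)$. By \eqref{bpm}, the output for $b_+$ exceeds the output for $b_-$ by
\[
\Xi\ge\frac{h(Y-m_*)-Ch^2Y^3}{4R}\ge\frac{h(Y-m_*)}{8R}.
\]
The yield of this operation is $4R/(Y-m_*)$.

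\textbf{Step 5: Composition.} For large $k$, let
\[
\delta=\varsigma^{4k},\qquad h=2\eta_0\varsigma^k\delta,\qquad Y=\varsigma^{-2k}.
\]
Then $hY^2=2\eta_0\varsigma^k$ is small. We apply Step~1 $k$ times, followed by Steps~2 and~4. The inputs $\pm\delta$ lead to two values with difference $\Xi\ge\eta_0\varsigma^{3k}/(8R)\ge16\delta$. Let $\bar a$ be their midpoint. The last operation has the constant data $w=4\delta/\Xi\le\frac14$ and $f=-w\bar a$, and $I$ is the whole period. It produces $\pm2\delta$ and has yield $1/w$. The product of all yields is at least
\[
\Big(\frac\gamma\varsigma\Big)^k\cdot\frac{h^{1/(4N)}}{\pi\eta_0}\cdot\frac h{8\delta}=\frac{(2\eta_0)^{1/(4N)}}{4\pi}\big(\gamma\varsigma^{5/(4N)}\big)^k ,
\]
which tends to infinity with $k$.
\end{proof}

\section{Realization of cell operations by convection}\label{S:REAL}

\subsection{Rescaling and comparison estimates}

From now on, all states have mass zero. For $\ell>0$, the \emph{$\ell$-variables} are $x/\ell$ and $t/\ell^4$, which we again call $x$ and $t$. In these variables we write $\bv$, $\mu$ and $\cN z$ for $\ell^3\bv$, $\ell^2\mu$ and $\ell^{-2}\cN z$. Equation \eqref{CH:1} keeps its form, with $F$ replaced by $\ell^2F$. We define
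\begin{gather*}
\cE=\ell^{-1}E,\qquad \cD=\ell^{3/2}\|\bm\|_{L,\beta},\qquad |z|_*=\ell^{-5/2}\|z\|_*,\\
|z|_1=\ell^{-1/2}\|z\|_{K,\alpha},\qquad |z|_0^2=\ell^{-1}c_F\|z\|_{\cL^2}^2,
\end{gather*}
with the right-hand sides computed in the original variables. All other norms and integrals refer to the $\ell$-variables.

Let $B=\Q_2$. By \eqref{Ehr}, we can fix $\ell_*\in(0,1]$ with $\ell_*\Q_3\Subset\Om$ such that
\begin{equation}\label{Ehr2}
|z|_0^2\le\tfrac14|z|_1^2+|z|_*^2\qquad\text{for all }\ell\le\ell_* .
\end{equation}
\emph{All constants and all velocity fields in this section are independent of $\ell\le\ell_*$.}

We have $\|\nabla z\|_{L^2}\le|z|_1$ and $\|\nabla\cN z\|_{L^2}\le|z|_*$. Moreover,
\begin{equation}\label{dual}
\Big|\int z\varphi\Big|\le|z|_*\|\nabla\varphi\|_{L^2},\qquad |\zeta|_*\le\sup\Big\{\int_B\zeta\xi:\ \|\nabla\xi\|_{L^2(B)}\le1\Big\}
\end{equation}
for $\varphi\in H^1_0(\Q_3)$ and for $\zeta\in L^2_0(B)$. Here $L_0^2(B)$ denotes the functions in $L^2(B)$ with mean zero, extended by zero. Approximating an indicator function by smooth functions, we deduce for every fixed $A\subset B$ of positive measure that
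\begin{equation}\label{means}
\sup\big\{|\mean zA|:\ |z|_*\le\eta,\ \|z\|_{L^\infty(B)}\le2\big\}\to0\qquad\text{as }\eta\to0 .
\end{equation}

\begin{definition}
A state $\bar\bu$ is \emph{$M$-regular} if $\|\nabla\bar\phi\|_{L^2(B)}\le M$ and
\begin{equation}\label{REG}
\cE(\bar\bu+z)\ge\cE(\bar\bu)-M|z|_*+\tfrac12|z|_1^2-\tfrac12|z|_0^2
\end{equation}
for every state $\bar\bu+z$. A \emph{modification} of $\bar\bu$ is a state $\tilde\bu=\bar\bu+\zeta$ with $\zeta\in H_0^1(B)\cap L_0^2(B)$.
\end{definition}

By \eqref{SC}, a weak solution satisfies \eqref{REG} with $M=\cD(t)$ at almost every time $t$. A \emph{stirring field} on $(0,\tau)$ is a divergence-free field in $C_c^\infty(B\times(0,\tau);\R^3)$.

\begin{lemma}\label{L:CMP}
Let $\bar\bu$ be $M$-regular, and let $\bV$ be a stirring field.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There is a constant $C_M$ such that every modification $\tilde\bu=\bar\bu+\zeta$ and every state $\bu=\tilde\bu+e$ satisfy
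\begin{equation}\label{K}
\cE(\bu)-\cE(\tilde\bu)\ge\tfrac14|e|_1^2+\int\nabla\zeta\cdot\nabla e-2|e|_*^2-C_M\big(1+\|\nabla\zeta\|_{L^2}\big).
\end{equation}
\item Let $\tilde\bu(t)=\bar\bu+\zeta(t)$ be modifications with $\zeta\in L^\infty(H^1_0(B))\cap H^1(H^1(B)')$. If $\bu=\tilde\bu+e$ is a weak solution with velocity $\bV$, then
\begin{equation}\label{EVI}
\tfrac12\ddt|e|_*^2+\cE(\bu)-\cE(\tilde\bu)\le\big(1+\|\nabla\bV\|_{L^\infty}\big)|e|_*^2-\big\langle\partial_t\tilde\phi+\bV\cdot\nabla\tilde\phi,\cN e\big\rangle .
\end{equation}
\item If $e$ is the difference of two weak solutions with velocities $\bV+\br$ and $\bV$, then
\begin{equation}\label{LIP}
\tfrac12\ddt|e|_*^2\le\big(1+\|\nabla\bV\|_{L^\infty}\big)|e|_*^2+\|\br\|_{L^2}|e|_* .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $|\zeta|\le2$, both $|\zeta|_*$ and $|\zeta|_0$ are bounded. Using \eqref{REG} with $z=e+\zeta$, and then \eqref{Ehr2}, we find
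\[
\cE(\bu)-\cE(\bar\bu)\ge\tfrac14|e|_1^2+\int\nabla\zeta\cdot\nabla e+\tfrac12\|\nabla\zeta\|_{L^2}^2-2|e|_*^2-C_M .
\]
As $F$ is bounded on $[-1,1]$, we also have $\cE(\tilde\bu)-\cE(\bar\bu)\le\frac12\|\nabla\zeta\|_{L^2}^2+M\|\nabla\zeta\|_{L^2}+C$. Subtracting gives \eqref{K}.

(b) Test \eqref{W1} with $\cN e$. By \eqref{SC} and \eqref{Ehr2}, the term containing $\bm$ is at least $\cE(\bu)-\cE(\tilde\bu)-|e|_*^2$. In the convective term, write $\phi=\tilde\phi+e$. Because $e=-\Delta\cN e$, and $\bV$ is divergence-free and compactly supported,
\[
\int e\,\bV\cdot\nabla\cN e=\int(\nabla\cN e\otimes\nabla\cN e):\nabla\bV\le\|\nabla\bV\|_{L^\infty}|e|_*^2 .
\]

(c) This is the same computation, with \eqref{SC} applied to both solutions and the bound $|\phi|\le1$ used in the term containing $\br$.
\end{proof}

\subsection{Relaxation and stirring}

The next lemma says that a short pause in the stirring turns weak closeness into strong closeness and restores regularity.

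\begin{lemma}\label{L:REL}
There is an absolute constant $C_1$ with the following property. Let $\bar\bu$ be $M$-regular, let $\tilde\bu=\bar\bu+\zeta$ be a modification, and let
\[
N\ge\max\{1,M,C_M,\|\nabla\zeta\|_{L^2}\},\qquad d\in(0,1],\qquad\tau=d^2/N^2 .
\]
If $\bu$ is a weak solution with velocity zero and $|\bu(0)-\tilde\bu|_*\le d$, then $\bu(\tau)$ is $(C_1N^2/d)$-regular, and
\[
|\bu(\tau)-\tilde\bu|_*\le C_1d,\qquad \|\phi(\tau)-\tilde\phi\|_{L^2(B)}^2\le C_1dN .
\]
\end{lemma}
\begin{proof}
Let $e=\bu-\tilde\bu$ and $\mathcal G=\cE(\bu)-\cE(\tilde\bu)$. By \eqref{K} and \eqref{EVI},
\[
\mathcal G\ge\tfrac18|e|_1^2-2|e|_*^2-4N^2,\qquad \tfrac12\ddt|e|_*^2+\mathcal G\le|e|_*^2 .
\]
Gronwall's lemma gives $|e|_*\le Cd$ on $[0,\tau]$. Hence $\mathcal G\ge\frac18|e|_1^2-CN^2$ and $\int_0^\tau\mathcal G\le Cd^2=CN^2\tau$. Since $\mathcal G'=-\cD^2\le0$, it follows that $\mathcal G(\tau/2)\le CN^2$. Therefore
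\[
|e(\tau)|_1\le CN,\qquad \int_{\tau/2}^\tau\cD^2\le CN^2 .
\]
The $L^2$ bound follows from \eqref{dual} with $\varphi=\chi e(\tau)$, where $\chi\in C_c^\infty(\Q_3)$ is non-negative and equals $1$ on $B$.

Next, $\cD=|\partial_t\bu|_*$ by \eqref{W1}. Applying \eqref{LIP} to $\bu$ and its time translates gives $\cD(t)\le C\cD(s)$ for almost all $s<t<\tau$. Thus $\cD\le CN/\sqrt\tau=CN^2/d$ almost everywhere on $(3\tau/4,\tau)$. By weak lower semicontinuity, \eqref{REG} holds with this constant at time $\tau$. Finally, $\|\nabla\phi(\tau)\|_{L^2(B)}\le M+N+|e(\tau)|_1\le CN$.
\end{proof}

A linear operator $P$ on $L^2(B)$ is \emph{doubly stochastic} if it preserves non-negativity, constants and integrals.

\begin{lemma}\label{L:STIR}
Let $P$ be doubly stochastic, and let $M,d>0$. There are $\tau\in(0,d]$ and a stirring field on $(0,\tau)$ such that the solution starting from any $M$-regular state $\bar\bu$ satisfies
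\[
|\bu(\tau)-\bar\bu-(P\bar\phi-\bar\phi|_B)|_*\le d .
\]
\end{lemma}
\begin{proof}
The restrictions $\bar\phi|_B$ lie in a fixed compact subset of $L^2(B)$. By Proposition~\ref{P:APP}, \eqref{dual} and Rellich's theorem, there is a stirring field $\bV_1$ on $(0,1)$ whose flow $X_t$ satisfies $|\bar\phi\circ X_1^{-1}-P\bar\phi|_*\le d/2$ for all these functions.

Let $\bV(x,t)=\tau^{-1}\bV_1(x,t/\tau)$ and $\tilde\phi(t)=\bar\phi\circ X_{t/\tau}^{-1}$. This defines modifications of $\bar\bu$ for which the last term of \eqref{EVI} vanishes. Neither $\sup_t\|\nabla\tilde\phi\|_{L^2(B)}$ nor $\int_0^\tau\|\nabla\bV\|_{L^\infty}$ depends on $\tau$. By \eqref{K}, \eqref{EVI} and Gronwall's lemma, $|\bu(\tau)-\tilde\bu(\tau)|_*^2\le C(M,\bV_1)\tau$. Choose $\tau$ small.
\end{proof}

\subsection{Laminates}

\begin{proposition}\label{P:REAL}
Fix a cell operation, a cube $D\subset\Q_1$, and disjoint measurable sets $A_0,A_+,A_-\subset\Q_1$ with $|A_i|=\bar w_i|D|$. Let $A$ be their union, and let $M,\eta'>0$.

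Then there are $\tau\in(0,\eta']$, a stirring field on $(0,\tau)$, a number $M'$, and $\ep>0$ such that $\ep Y$ divides the side length of $D$ and the following holds. If $\bar\bu$ is $M$-regular and $\ba:=(\mean{\bar\phi}{A_i})_i\in\mathsf A$, then the solution starting from $\bar\bu$ satisfies:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\bu(\tau)$ is $M'$-regular;
\item $\|\phi(\tau)-U(x_1/\ep,T_c;\ba)\|_{L^2(D)}\le\eta'$;
\item $\|\phi(\tau)-\bar\phi\|_{L^2(\Q_1\setminus(A\cup D))}\le\eta'$;
\item $|\bu(\tau)-\bar\bu-\zeta|_*\le\eta'$ for some $\zeta\in L^2_0(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Preparing the laminate.} Choose $\chi\in C_c^\infty(D;[0,1])$ such that $\nu:=\|1-\chi\|_{L^2(D)}$ is small. We can take $\chi$ to be the average of another cut-off function over a segment in the $x_1$-direction, whose length $h$ divides the side length of $D$. We only use values of $\ep$ for which $\ep Y$ divides $h$. Then
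\begin{equation}\label{zero}
\int\chi(x)f(x_1/\ep)\,\mathrm dx=0\quad\text{for every $Y$-periodic $f$ with mean zero.}
\end{equation}

Define $P_1f=\mean fA$ on $D$, $P_1f=\mean f{D\setminus A}$ on $A\setminus D$, and $P_1f=f$ elsewhere. This operator is doubly stochastic, because $|A|=|D|$. Let $\omega$ be an even mollifier, and let $\vartheta\in C_c^\infty(B;[0,1])$ equal $1$ on $\Q_{3/2}$. The operator
\[
P_2f=\big(1-\vartheta\,(\omega*\vartheta)\big)f+\vartheta\,\big(\omega*(\vartheta f)\big)
\]
is doubly stochastic as well. If the radius of $\omega$ is small, it acts as convolution with $\omega$ near $\overline{\Q_1}$.

Put $g=P_2P_1\bar\phi$. Then $g-\bar\phi\in H_0^1(B)$, with a norm bounded in terms of $M$ and $\omega$. By compactness, we can fix $\omega$ such that $\|g-P_1\bar\phi\|_{L^2(B)}\le\eta'/2$ for all $M$-regular states, and such that
\[
g=\bar U:=\sum_i\bar w_ia_i\qquad\text{on }\supp\chi .
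\]

For a function $f(y,t)$, write $f^\ep=f(x_1/\ep,t/\ep^4)$. Let $(U,W,\lambda)$ be the solution of \eqref{CP} belonging to $\ba$, and define
\[
\tilde\phi(t)=g+\chi\,(U^\ep-\bar U)\quad\text{in }B,\qquad 0\le t\le\ep^4T_c .
\]
On $\supp\chi$, this is a convex combination of $\bar U$ and $U^\ep$. Together with \eqref{zero}, this shows that $\tilde\phi$ defines modifications $\tilde\bu=\bar\bu+\zeta$. For the same reasons, the operator
\[
Pf=P_2P_1f+\chi\sum_i\big(w_i(x_1/\ep)-\bar w_i\big)\mean f{A_i}
\]
is doubly stochastic, and $P\bar\phi=\tilde\phi(0)$. By Lemma~\ref{L:STIR}, a stirring field brings the solution within $|\cdot|_*$-distance $\ep^2$ of $\tilde\bu(0)$, in a time at most $\ep^2$. We then reset the clock and set the velocity to zero.

\textbf{Step 2: Evolution of the laminate.} Let $e=\bu-\tilde\bu$. Below, $C$ depends only on the cell operation and on $D$, while $C'$ may also depend on $M$, $\chi$ and $\omega$. We have $\|\nabla\zeta\|_{L^2}\le C/\ep+C'$. Integrating by parts and using $|e|\le2$, we get
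\[
-\int\nabla\zeta\cdot\nabla e\le\ep^{-2}\int\chi\,(U_{yy})^\ep e+C'\|\nabla e\|_{L^2}+C'\ep^{-1}.
\]
The function $\partial_t\tilde\phi=\ep^{-2}\chi\Delta W^\ep$ has mean zero. So we may replace $\cN e$ by $n=\cN e-\mean{\cN e}B$ and obtain
\[
-\langle\partial_t\tilde\phi,\cN e\rangle=-\ep^{-2}\int W^\ep\Delta(\chi n)\le\ep^{-2}\int\chi W^\ep e+C'\ep^{-2}\|W^\ep\|_{L^2(D)}|e|_* .
\]
The two leading terms add up to $\ep^{-2}\int\chi\lambda^\ep e$. At points of $\supp\chi$ where $\pm\lambda^\ep>0$, we have $U^\ep=\pm1$, and hence $\pm e\le1\mp\tilde\phi\le2(1-\chi)$. Thus
\[
\int\chi\lambda^\ep e\le2\nu\|\lambda^\ep\|_{L^2(D)}.
\]
Inserting these bounds into \eqref{K} and \eqref{EVI} gives
\[
\tfrac12\ddt|e|_*^2\le3|e|_*^2+C'\ep^{-1}+2\nu\ep^{-2}\|\lambda^\ep\|_{L^2(D)}+C'\ep^{-2}\|W^\ep\|_{L^2(D)}|e|_* .
\]
By \ref{P:CELL}, the integrals of $\|\lambda^\ep\|_{L^2(D)}$ and $\|W^\ep\|_{L^2(D)}$ over $(0,\ep^4T_c)$ are at most $C\ep^4$. For small $\ep$, we conclude that
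\[
\sup_{0\le t\le\ep^4T_c}|e|_*^2\le C\nu\ep^2+C'\ep^3 .
\]

\textbf{Step 3: Relaxation.} For small $\ep$, Lemma~\ref{L:REL} applies to the modification $\tilde\bu(\ep^4T_c)$ with $d=C\sqrt\nu\,\ep$ and $N=C/\ep$. After a further pause of length $d^2/N^2$, we have (i), and
\[
|\bu-\tilde\bu(\ep^4T_c)|_*\le C\ep,\qquad\|\phi-\tilde\phi(\ep^4T_c)\|_{L^2(B)}^2\le C\sqrt\nu .
\]
In $D$, we have $|\tilde\phi-U^\ep|\le2(1-\chi)$. Outside $A\cup D$, we have $\tilde\phi=g$ and $P_1\bar\phi=\bar\phi$. Therefore (ii)--(iv) and $\tau\le\eta'$ hold if we choose first $\nu$, then $\omega$, and then $\ep$ sufficiently small.
\end{proof}

\section{Non-uniqueness}\label{S:NU}

\subsection{One stage of the cascade}

Let $a_*$ be as in Proposition~\ref{P:AMP}. Fix $\rho\in C_c^\infty(\Q_1\setminus\overline{\Q_{1/2}})$ with mean zero and $|\rho|\le a_*$, such that $\rho=\pm a_*$ on two balls $R_\pm$. For $\Lambda\ge32$ and $\ell_0\le\ell_*$, define in the original variables
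\[
\ell_n=\ell_0\Lambda^{-n},\qquad \Phi_n=\sum_{j=0}^n\rho(\cdot/\ell_j).
\]
The summands have disjoint supports.

Since $F'(0)=G'(0)=0$, the state $\Phi_n$ satisfies \eqref{W2} with a chemical potential that is compactly supported in $\Om$. In the $\ell_n$-variables, this potential is $-\Delta\Phi_n+\ell_n^2F'(\Phi_n)$. The $L^2$ norm of its gradient is at most
\[
C\sum_{j=0}^n\big(\Lambda^{-3j/2}+\ell_n^2\Lambda^{j/2}\big)\le C .
\]
By \eqref{SC}, $\Phi_n$ is therefore $M_0$-regular in the $\ell_n$-variables, where $M_0$ does not depend on $n$, $\Lambda$ or $\ell_0$.

Let $\cA_n(\eta)$ be the set of states $\bu$ which, in the $\ell_n$-variables, satisfy $|\bu-\Phi_n-\zeta|_*\le\eta$ for some $\zeta\in L^2_0(B)$ supported in $\overline{\Q_{1/16}}$. For a cube $S$ centered at the origin, the \emph{signal} at scale $\ell_n$ is
\[
\mathsf s_n(\bu)=\mean\phi{\ell_nS},
\]
where the mean is taken in the original variables.

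\begin{proposition}\label{P:STAGE}
There are $\Lambda\ge32$, a centered cube $S\subset\Q_{1/32}$, numbers $\delta\in(0,\frac12)$, $\eta>0$, $\tau_*\in(0,\frac1{32}]$, and a stirring field $\bV$ on $(0,\tau_*)$ such that the following holds for all $\ell_0\le\ell_*$ and $n\ge1$.

Let $\bu$ be a weak solution with velocity $\bV$ in the $\ell_n$-variables, and let $\bu(0)\in\cA_n(\eta)$. Then $\bu(\tau_*)\in\cA_{n-1}(\eta/2)$. Moreover,
\[
\mathsf s_n(\bu(0))=\pm\delta\quad\Longrightarrow\quad\pm\,\mathsf s_{n-1}(\bu(\tau_*))\ge\tfrac32\delta .
\]
\end{proposition}

\begin{proof}
We work in the $\ell_n$-variables.

\textbf{Step 1: An initial pause.} Write $\bu(0)=\Phi_n+\zeta+e$ as in the definition of $\cA_n(\eta)$. Choose $\chi\in C_c^\infty(\Q_{1/8};[0,1])$ with $\chi=1$ on $\Q_{1/16}$, and $b\in C_c^\infty(\Q_{1/4}\setminus\overline{\Q_{1/8}})$ with integral $1$. Set
\[
\zeta_0=\chi\phi(0)-b\int\chi\phi(0).
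\]
Since $\int\chi\phi(0)=\int\chi e=O(\eta)$, we have $|\zeta_0|\le1$ for small $\eta$. Furthermore,
\[
\bu(0)-\Phi_n-\zeta_0=(1-\chi)e+b\int\chi e .
\]
Testing the right-hand side with $\xi$ is the same as testing $e$ with $\xi-\chi(\xi-\int b\xi)$. By Poincar\'e's inequality, its $|\cdot|_*$-norm is thus at most $C\eta$.

Let $\zeta_1$ be the mollification of $\zeta_0$ at radius $\eta$. For small $\eta$, it is supported in $\Q_{1/2}$, and $\Phi_n+\zeta_1$ is a modification of $\Phi_n$. We have $\|\nabla\zeta_1\|_{L^2}\le C/\eta$ and $|\bu(0)-\Phi_n-\zeta_1|_*\le C\eta$. By Lemma~\ref{L:REL}, after a pause of length at most $C\eta^2$, the solution reaches an $M(\eta)$-regular state $\bar\bu$ with
\begin{equation}\label{pause}
|\bar\bu-\Phi_n-\zeta_1|_*+|\bar\bu-\bu(0)|_*\le C_*\eta .
\end{equation}
The constant $C_*$ does not depend on $\eta$ or $\Lambda$.

\textbf{Step 2: Choice of the parameters.} Fix $\Lambda\ge32$ with $(C_*+1)\Lambda^{-5/2}\le\frac12$. Take $\delta$ and the $J$ cell operations from Proposition~\ref{P:AMP}. For $j=1,\dots,J$, let $D_j$ be the centered cube with
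\[
\bar w_0^j|D_j|=\mathsf y_1\cdots\mathsf y_{j-1}|S| .
\]
Since $\mathsf y_J=1/\bar w_0^J$, we have $|D_J|\ge\Lambda^3|S|$, that is, $\Lambda S\subset D_J$. We fix $S\subset\Q_{1/32}$ so small that all $D_j$ lie in $\Q_{1/4}$, and that there are pairwise disjoint sets $A^j_\pm\subset R_\pm$ with $|A_\pm^j|=\bar w^j_\pm|D_j|$.

Consider the recursion $a^{j+1}=\mathsf o_j(a^j,a_*,-a_*)$ with $a^1=\pm\delta$. By continuity of the outputs, there is $\eta_1\in(0,\frac{1-a_*}2)$ with the following property: if the starting value, every reference value and every output are perturbed by at most $\eta_1$, within $[-1,1]$, then the final value stays within $\delta/2$ of $\pm2\delta$.

By \eqref{means} and \eqref{pause}, we can fix $\eta$ so small that the pause is shorter than $\frac1{64}$ and
\begin{equation}\label{inputs}
\big|\mean{\bar\phi}{A^j_\pm}\mp a_*\big|\le\tfrac12\eta_1\quad(1\le j\le J),\qquad \big|\mean{\bar\phi}S-\mean{\phi(0)}S\big|\le\eta_1 .
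\end{equation}

\textbf{Step 3: Running the operations.} Let $\eta'>0$. Starting from $\bar\bu$, we apply Proposition~\ref{P:REAL} $J$ times, with the cubes $D_j$ and the sets $A_0^j,A_\pm^j$. Each application uses the regularity constant delivered by the previous one. The signal sets are
\[
A_0^1=S,\qquad A_0^{j+1}=\{x\in D_j:\ x_1/\ep_j\in I_j\}.
\]
They have the required measure, since $|A_0^{j+1}|=\mathsf y_j|A_0^j|$, and this measure does not depend on $\eta'$.

Take $\eta'$ small. By (iii) and \eqref{inputs}, the mean over $A^j_\pm$ is within $\eta_1$ of $\pm a_*$ when the $j$-th operation starts. In particular, the triple $\ba^j$ of actual means belongs to $\mathsf A$. By (ii), the mean over $A_0^{j+1}$ after this operation is within $\eta_1$ of $\mathsf o_j(\ba^j)$. In the last operation, $U$ is constant, so the same holds for the mean over $\Lambda S$.

Let $\bV$ be the concatenation of the pause and the $J$ stirring fields, and let $\tau_*$ be the total duration. For small $\eta'$, we have $\tau_*\le\frac1{32}$. The assertion on the signal follows from the choice of $\eta_1$.

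Finally, assume $J\eta'\le\eta$. By (iv) and \eqref{pause}, there is $\zeta_2\in L_0^2(B)$ with
\[
|\bu(\tau_*)-\Phi_{n-1}-(\rho+\zeta_2)|_*\le(C_*+1)\eta .
\]
Passing to the $\ell_{n-1}$-variables multiplies this norm by $\Lambda^{-5/2}$ and maps $B$ into $\Q_{1/16}$. Hence $\bu(\tau_*)\in\cA_{n-1}(\eta/2)$.
\end{proof}

\subsection{Construction of the solutions}

\begin{proof}[Proof of Theorems~\ref{THM:NU} and~\ref{THM:D}]
We construct solutions of \eqref{CH} with the velocity \eqref{D2}, for all small $\kappa\ge0$. Theorem~\ref{THM:NU} is the case $\kappa=0$.

\textbf{Step 1: The data.} We use the objects from Proposition~\ref{P:STAGE}. Let $t_n=\tau_*\sum_{j>n}\ell_j^4$, and choose $\ell_0\le\ell_*$ such that $t_0<T$. In the original variables, define
\[
\phi_0=\sum_{n\ge0}\rho(\cdot/\ell_n),\qquad \bg(x,t)=\ell_n^{-3}\,\bV\Big(\frac x{\ell_n},\frac{t-t_n}{\ell_n^4}\Big)\quad\text{for }t_n\le t\le t_{n-1},\ n\ge1,
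\]
and $\bg=0$ for $t\ge t_0$. Then
\[
\|\phi_0\|_{H^1}^2+\|\bg\|^2_{L^2(0,T;\mathbf L^2)}\le C\sum_{n\ge0}\ell_n\le C\ell_0 .
\]
As $t_n$ is a constant multiple of $\ell_n^4$, properties (a) and (b) of Theorem~\ref{THM:NU} hold.

\textbf{Step 2: Approximate solutions.} Fix $\sigma\in C_c^\infty(\Q_{1/16};[-1,1])$ with mean zero and $\sigma=1$ on $S$. For $a\in[-\delta,\delta]$, set
\[
\bu_{0,n}^a=\Phi_n+a\,\sigma(\cdot/\ell_n).
\]
This state belongs to $\cA_n(0)$, and $\mathsf s_n(\bu^a_{0,n})=a$. Moreover, $\bu_{0,n}^a\to\phi_0$ in $\cH^1$ as $n\to\infty$, uniformly in $a$.

Let $\mathbb P_n$ be orthogonal projections onto finite-dimensional spaces of smooth fields in $\mathbf L^2_{\Div}$, converging strongly to $\mathbb P$. Let $\bu_n^a$ be the weak solution on $[t_n,T]$ with initial datum $\bu^a_{0,n}$ and velocity $\bg+\br_n$, where
\[
\br_n(t)=-\kappa\,\mathbb P_n\big(\phi^a_n\nabla\mu^a_n\big)(t-\tfrac1n)\quad\text{for }t\ge t_n+\tfrac1n,
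\]
and $\br_n=0$ before. Because of the delay, Theorem~\ref{THM:U} defines this solution uniquely, on one interval of length $1/n$ after another. Applying Lemma~\ref{L:COMP} and uniqueness on the same intervals shows that $a\mapsto\bu_n^a\in C([t_n,T];\cL^2)$ is continuous. For all $t$, we have
\begin{equation}\label{rn}
\|\br_n\|_{L^2(t_n,t;\mathbf L^2)}\le\kappa\|\nabla\mu_n^a\|_{L^2(t_n,t;\mathbf L^2)}.
\end{equation}

\textbf{Step 3: The feedback is small on every scale.} Let $\kappa\le\frac14$ and $1\le k\le n$. In the $\ell_k$-variables, the interval $[t_n,t_{k-1}]$ has length at most $2\tau_*\le\frac1{16}$. Let $\Sigma$ be the integral of $\cD^2$ over this interval, and let $\bu_1$ be the state at its end. The estimate \eqref{rn} is invariant under the rescaling. Summing geometric series gives
\[
\|\bg\|_{L^2(L^2)}+|\bu_{0,n}^a-\Phi_k|_*+\big|\cE(\bu^a_{0,n})-\cE(\Phi_k)\big|\le C,
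\]
with $C$ independent of $n$, $k$, $a$, $\kappa$ and $\ell_0$. From \eqref{EI} and \eqref{W1}, we obtain
\[
\cE(\bu_1)+\tfrac34\Sigma\le\cE(\Phi_k)+C+C\sqrt\Sigma,\qquad |\bu_1-\Phi_k|_*\le C+\tfrac12\sqrt\Sigma .
\]
On the other hand, \eqref{REG} and \eqref{Ehr2} yield
\[
\cE(\bu_1)\ge\cE(\Phi_k)-M_0|\bu_1-\Phi_k|_*-\tfrac12|\bu_1-\Phi_k|_*^2\ge\cE(\Phi_k)-C-C\sqrt\Sigma-\tfrac14\Sigma .
\]
Hence $\Sigma\le C$, and so $\|\br_n\|_{L^2(L^2)}\le C\kappa$ on this interval.

On $[t_k,t_{k-1}]$, compare $\bu_n^a$ with the solution that starts from the same state and has velocity $\bg$. By \eqref{LIP}, their $|\cdot|_*$-distance is at most $C\kappa$. In view of Proposition~\ref{P:STAGE} and \eqref{means}, there is $\kappa_0\in(0,\frac14]$ such that, for $\kappa\le\kappa_0$ and by downward induction on $k$,
\[
\bu_n^a(t_k)\in\cA_k(\eta)\qquad\text{for all }0\le k\le n\text{ and }|a|\le\delta .
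\]
Moreover, for $1\le k\le n$,
\begin{equation}\label{cover}
\mathsf s_k(\bu_n^a(t_k))=\pm\delta\quad\Longrightarrow\quad\pm\,\mathsf s_{k-1}(\bu_n^a(t_{k-1}))>\delta .
\end{equation}

\textbf{Step 4: Selection and passage to the limit.} The functions $a\mapsto\mathsf s_k(\bu_n^a(t_k))$ are continuous on $[-\delta,\delta]$. For $k=n$, the function is the identity. If the range of the $k$-th function contains $[-\delta,\delta]$, then so does the range of the $(k-1)$-th, by \eqref{cover} and the intermediate value theorem. Consequently, for every $s\in[-\delta,\delta]$ and every $n$, there is $a_n$ with
\[
\mathsf s_0\big(\bu_n^{a_n}(t_0)\big)=s .
\]

By \eqref{EI} and \eqref{rn}, the velocities $\bg+\br_n$, extended by zero to $[0,t_n)$, are bounded in $L^2(0,T;\mathbf L^2)$. We pass to a weakly convergent subsequence and apply Lemma~\ref{L:COMP}. This gives a weak solution $\bu^s$ with initial datum $(\phi_0,0)$. Since $\phi_n^{a_n}\nabla\mu_n^{a_n}$ converges weakly, the delay tends to zero and $\mathbb P_n\to\mathbb P$ strongly, the limit velocity is given by \eqref{D2}.

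Finally, convergence in $C([0,T];\cL^2)$ gives $\mathsf s_0(\bu^s(t_0))=s$. The solutions $\bu^s$, $s\in[-\delta,\delta]$, are therefore pairwise distinct.
\end{proof}

\appendix
\section{Appendix: Doubly stochastic operators and incompressible flows}

The following result is known; see \cite{Shn,BG}. We include a short proof of the form used above.

\begin{proposition}\label{P:APP}
For every doubly stochastic operator $P$ on $L^2(B)$, there are stirring fields on $(0,1)$ whose time-one maps $X_j$ satisfy $f\circ X_j^{-1}\rightharpoonup Pf$ in $L^2(B)$ for all $f\in L^2(B)$.
\end{proposition}

\begin{proof}
All operators involved are contractions on $L^2(B)$. It therefore suffices to fix a dyadic partition of $B$ into congruent cubes $B_i$, and to approximate the doubly stochastic matrix $\pi_{ik}=\mean{P1_{B_k}}{B_i}$ by $|X(B_k)\cap B_i|/|B_i|$.

By Birkhoff's theorem, $(\pi_{ik})$ is a limit of doubly stochastic matrices with entries in $m^{-3}\mathbb Z$. After dividing each $B_i$ into $m^3$ small cubes, such a matrix is realized by a permutation of the small cubes. This permutation is a product of transpositions of cubes with a common face.

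The union of two such cubes is the product of a rectangle and an interval. On the rectangle, choose a smooth, compactly supported, centrally symmetric stream function which, outside a set of small measure, has closed streamlines around the center with period $2$. Its time-one map is the point reflection outside this small set. Multiplying by cut-off functions of the third coordinate and of time, the latter with integral $1$, gives a stirring field that exchanges the two cubes up to a set of arbitrarily small measure. Concatenating finitely many of these fields completes the proof.
\end{proof}

\end{document}
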